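\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}
\newcommand{\gs}{\mathfrak s}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\RN}{Reissner--Nordstr\"om}

\title{Extremal black holes with Yang--Mills hair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The only static, spherically symmetric, asymptotically flat black hole with a
degenerate horizon in $\SU(2)$ Einstein--Yang--Mills theory is the extremal \RN\
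solution. In this paper we prove that this uniqueness fails for every
non-abelian compact connected gauge group of rank at least two. We construct
infinitely many extremal black holes with non-abelian gauge field, all with the
same charge and horizon area, and we show that they extend real-analytically
across the horizon. The gauge field is described by one function for each simple
root of a semisimple subalgebra, and the numbers of zeros of these functions can
be prescribed arbitrarily. We also determine which horizon radii occur, and the
limits of the solutions as the numbers of zeros grow. For $\SU(N)$ this
establishes the existence of the extremal sequences computed numerically by
Kleihaus, Kunz and Sood.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a compact connected Lie group, with an invariant inner product on its
Lie algebra. The \emph{Einstein--Yang--Mills} equations, for a four-dimensional
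Lorentzian metric $g$ and a $K$-connection with curvature $F$, are the
Euler--Lagrange equations of
$$
\int\big(R_g-\langle F_{ab},F^{ab}\rangle\big)\,d\mathrm{vol}_g .
$$
For $K=\mathrm U(1)$, a static asymptotically flat black hole with connected
horizon belongs to the \RN\ family (see \cite{CT}). For $K=\SU(2)$ there are many
others. They were found numerically soon after the solitons of Bartnik and
McKinnon \cite{BM} (see e.g.\ \cite{Bi}), and their existence was proved by
Smoller, Wasserman and Yau \cite{SWY} and by Breitenlohner, Forg\'acs and Maison
\cite{BFM}. Existence results for larger groups can be found in \cite{MW,OK,Ru}.
The horizons of all these non-abelian black holes are non-degenerate.

A black hole is \emph{extremal} if its horizon is degenerate, that is, has zero
surface gravity. The known theorems about this case all point towards rigidity.
For $\SU(2)$, a static spherically symmetric extremal black hole is the abelian
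extremal \RN\ solution \cite{GE,BP,SW}. Bi\v c\'ak, Cris, H\'aj\'\i\v cek and
Higuchi \cite{BCHH} found strong restrictions on the fields at a static
degenerate horizon. Li and Lucietti \cite{LL} proved that the near-horizon
geometry of an axisymmetric extremal black hole is that of an abelian one. This
raises the question of whether an extremal black hole can carry a non-abelian
field outside its horizon.

Numerical work suggests that it can. Gal'tsov and Volkov \cite{GV} found charged
non-abelian black holes for $\SU(3)$. Kleihaus, Kunz and Sood \cite{KKS} listed
the possible charges for $\SU(N)$, and computed sequences of extremal solutions
for $\SU(5)$. As far as we know, the existence of these extremal solutions has
not been proved for any group. There is also a problem of regularity. A
degenerate horizon lies at infinite distance in a static slice, and the fields
could approach it with logarithmic terms, which would prevent a smooth extension
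of the spacetime.

In this paper we solve both problems. Reduction along the orbits of the rotation
group leads to equations for a metric
$$
g=-S^2\mu\,dt^2+\mu^{-1}dr^2+r^2(d\vartheta^2+\sin^2\vartheta\,d\varphi^2)
$$
and for functions $w_1(r),\dots,w_\ell(r)$, one for each simple root of a
semisimple subalgebra. The Lie-theoretic data determine a magnetic charge
$Q\geq0$. We prove that an extremal black hole in which no $w_j$ vanishes
identically exists if and only if $Q>0$, and that in this case the number of
zeros of each $w_j$ can be chosen freely. All these solutions have horizon radius
$Q$ and are real-analytic across the horizon. Their mass is strictly greater than
$Q$ unless they are abelian. The precise statements are in Section
\ref{sec:setup}.

In Section \ref{sec:orbits} we identify extremal black holes with certain orbits
of an autonomous system. The variables, the energy function and the basic
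inequalities are those introduced for $\SU(2)$ in \cite{BFM}. The exponents of the
system at the horizon are integers, so resonances may occur. We show that they
produce no logarithms, because the centraliser of a principal nilpotent element
is abelian. The use of the principal $\mathfrak{sl}_2$ to control such resonances
is due to K\"unzle \cite{Ku} and to Oliynyk and K\"unzle \cite{OK}, who treated a
regular centre and infinity.

The orbits are constructed in Section \ref{sec:existence}. A direct shooting
argument is difficult, since there are $\ell$ parameters and many solutions reach
$\mu=0$ too early. We modify the system so that the radius freezes when this
happens, and we solve a boundary value problem for the modified system by
Brouwer's theorem. A frozen solution is forced to oscillate, so a bound on the
number of zeros shows that the modification plays no role in the limit. In
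Section \ref{sec:limits} we let the numbers of zeros tend to infinity and prove
the convergence to solutions of higher charge which was observed in \cite{KKS}.
The last section contains examples.

We do not decide whether a solution is determined by its numbers of zeros. Nor do
we classify the solutions outside the ansatz of \S\ref{sub:prelim}, which is the
general static magnetic one only for the so-called regular actions of the
rotation group.

\section{Invariant connections and extremal black holes}\label{sec:setup}

In this section we recall the reduced equations, in \S\ref{sub:prelim}, and state
our results on existence and regularity, in \S\ref{sub:main}.

\subsection{Preliminaries and notation}\label{sub:prelim}

Let $\mathfrak k$ be the Lie algebra of $K$, let $\mathfrak t$ be that of a maximal
torus, and let $\mathfrak g=\mathfrak k\otimes\CC$. We denote by $(\cdot,\cdot)$ the
invariant bilinear form on $\mathfrak g$ which restricts to
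$-\langle\cdot,\cdot\rangle$ on $\mathfrak k$. It is positive definite on
$i\mathfrak t$.

\subsubsection{Types}
A \emph{type} is a pair $(\Lambda,\Pi)$, where $\Lambda\in i\mathfrak t$ satisfies
$\exp(2\pi i\Lambda)=1$, and $\Pi=\{\alpha_1,\dots,\alpha_\ell\}$ is a possibly
empty set of roots such that $\alpha_j(\Lambda)=2$ for all $j$ and no difference
$\alpha_i-\alpha_j$ is a root. Put $a_{ij}=(\alpha_i,\alpha_j)$. Then $a_{ij}\leq0$
for $i\neq j$. Since the $\alpha_j$ lie in an open half-space, they are linearly
independent, and $(a_{ij})$ is positive definite.

Choose root vectors $e_j^\pm$ for $\pm\alpha_j$ with $(e_j^+,e_j^-)=2$ and
$e_j^+-e_j^-\in\mathfrak k$. They generate a semisimple subalgebra
$\gs\subset\mathfrak g$ with simple roots $\Pi$ \cite{Dy}. If $h_j=[e_j^+,e_j^-]$,
then $(h_j,\cdot)=2\alpha_j$ and $\alpha_j(h_i)=2a_{ij}$. Write
$$
\Lambda=h+Z,\qquad h=\sum_jy_jh_j,\qquad \alpha_j(Z)=0\ \text{ for all }j .
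$$
Then $\sum_ia_{ij}y_i=1$ for all $j$. The inverse of a positive definite matrix
with non-positive off-diagonal entries has non-negative entries, so $y_j=c_j^2$
with $c_j>0$. We put $c=(c_1,\dots,c_\ell)$, and call
$$
Q=\tfrac12|Z|
$$
the \emph{charge} of the type.

\subsubsection{The reduced equations}
For $w\in\CC^\ell$ let $X^\pm_w=\sum_jw_je_j^\pm$. A function $w(r)$ with values in
$\RR^\ell$ defines an $\SU(2)$-invariant connection
$$
A=\frac1{2i}(X_w^++X_w^-)\,d\vartheta
+\Big(\frac12(X_w^--X_w^+)\sin\vartheta+\frac1{2i}\Lambda\cos\vartheta\Big)d\varphi
$$
on the bundle determined by $\Lambda$. The Einstein--Yang--Mills equations for $A$
and the metric $g$ of the introduction reduce to (cf.\ \cite{BS,Ku,OK})
\begin{equation}\label{eq:eym}
\begin{gathered}
r\mu'=1-\mu-2\mu|w'|^2-\frac{V(w)}{r^2},\qquad rS'=2|w'|^2S,\\
r^2(S\mu w_j')'=S\,q_j(w)\,w_j ,
\end{gathered}
\end{equation}
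where
\begin{equation}\label{eq:V}
\begin{gathered}
V(w)=\tfrac14\big|[X_w^+,X_w^-]-\Lambda\big|^2
=Q^2+\sum_{i,j}a_{ij}(w_i^2-c_i^2)(w_j^2-c_j^2),\\
q_j(w)=\sum_ia_{ij}w_i^2-1,\qquad \partial_jV=4q_jw_j .
\end{gathered}
\end{equation}
When no root vanishes on $\Lambda$, one can take for $\Pi$ the set of all roots with
$\alpha(\Lambda)=2$. This gives the regular models of \cite{OK}. Setting
$w_j\equiv0$ amounts to removing $\alpha_j$ from $\Pi$.

\subsubsection{The potential}\label{subsub:potential}
The signs of the $a_{ij}$ give two inequalities:
\begin{gather}
q_j(w)\leq a_{jj}w_j^2-1,\label{eq:qupper}\\
q_j(w)\geq\lambda^2-1\quad\text{if $|w_j|=\lambda c_j$ and $|w_i|\leq\lambda c_i$
for all $i$.}\label{eq:qlower}
\end{gather}
The minimum $Q^2$ of $V$ is attained on the set
$\cV=\{(\pm c_1,\dots,\pm c_\ell)\}$, whose elements we call \emph{vacua}. A
critical point of $V$ is determined up to signs by the set of indices $j$ with
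$w_j\neq0$. Hence there are finitely many critical points, and each of them either
is a vacuum or has a zero component. We write
$\Omega=\{w:\ |w_j|\leq c_j\text{ for all }j\}$.

\subsection{Statement of the main results}\label{sub:main}

\begin{definition}
An \emph{extremal black hole of type} $(\Lambda,\Pi)$ is a $C^2$ solution of
\eqref{eq:eym} on an interval $[r_h,\infty)$, with $r_h>0$ and $S>0$, such that:
\begin{enumerate}
\item[(i)] $\mu(r_h)=\mu'(r_h)=0$, and $\mu>0$ for $r>r_h$;
\item[(ii)] as $r\to\infty$, $S$ tends to $1$ and $m=\frac r2(1-\mu)$ tends to a
finite limit $M$, the \emph{mass};
\item[(iii)] $w$ is bounded, and no $w_j$ vanishes identically.
\end{enumerate}
\end{definition}

If $Q>0$, an example is the extremal \RN\ solution $w\equiv c$, $S\equiv1$,
$\mu=(1-Q/r)^2$. Its curvature is
$\frac i2Z\sin\vartheta\,d\vartheta\wedge d\varphi$.

\begin{theorem}\label{thm:existence}
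Let $(\Lambda,\Pi)$ be a type with $Q>0$, and let $n_1,\dots,n_\ell$ be non-negative
integers. There is an extremal black hole of type $(\Lambda,\Pi)$ in which $w_j$ has
exactly $n_j$ zeros, for each $j$.
\end{theorem}

\begin{theorem}\label{thm:structure}
Every extremal black hole of type $(\Lambda,\Pi)$ has the following properties.
\begin{enumerate}
\item[(a)] $r_h=Q$. In particular, $Q>0$.
\item[(b)] $w$ takes values in $\Omega$, both $w(r_h)$ and $\lim_{r\to\infty}w(r)$
are vacua, and each $w_j$ has finitely many zeros.
\item[(c)] The functions $\mu,S,w$ extend real-analytically to a neighbourhood of
$r=Q$, with $\mu=(r-Q)^2/Q^2+O((r-Q)^3)$. They are analytic in $1/r$ at infinity.
\item[(d)] $M\geq Q$, with equality if and only if $w$ is constant.
\end{enumerate}
\end{theorem}

In terms of $v=t+\int dr/(S\mu)$ the metric is
$$
g=-S^2\mu\,dv^2+2S\,dv\,dr+r^2(d\vartheta^2+\sin^2\vartheta\,d\varphi^2),
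$$
and the expression for $A$ is unchanged. So (c) says that $(g,A)$ extends as an
analytic solution across the degenerate Killing horizon $r=Q$.

\begin{corollary}\label{cor:hair}
Suppose that $K$ is non-abelian and has rank at least two. Then there are
infinitely many static, spherically symmetric, asymptotically flat black holes
with non-abelian curvature and an analytic degenerate horizon, all with the same
charge and horizon area, and no two of them equivariantly isometric.
\end{corollary}

\begin{proof}
Choose a root $\alpha$, and $Z\neq0$ in $i\mathfrak t$ with $\alpha(Z)=0$ and
$\exp(2\pi iZ)=1$. The type $(\alpha^\vee+Z,\{\alpha\})$ has $Q>0$. Take a solution
with $n$ zeros for each $n\geq1$. The components $F_{r\vartheta}$ and $F_{r\varphi}$
do not commute where $w'\neq0$. By \eqref{eq:eym}, the function
$V(w(r))=r^2(1-(rS\mu)'/S)$ is determined by the metric. Since $|w|\leq c$, it takes
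the value $V(0)$ exactly $n$ times.
\end{proof}

\section{Black holes and complete orbits}\label{sec:orbits}

The purpose of this section is to prove Theorem \ref{thm:structure}, and to reduce
Theorem \ref{thm:existence} to the construction of an orbit of a dynamical system.
The correspondence is stated in \S\ref{sub:system}. It is proved in
\S\ref{sub:proof-corr}, after some preliminaries in \S\S\ref{sub:gauge} and
\ref{sub:series}.

\subsection{The autonomous system}\label{sub:system}

Consider a solution of \eqref{eq:eym} with $\mu>0$. Following \cite{BFM}, put
$\nu=\sqrt\mu$ and define $\tau$ by $dr=r\nu\,d\tau$. A dot will denote $d/d\tau$.
Let
$$
s=1/r,\qquad p=\dot w,\qquad \kappa=\frac d{d\tau}\log(rS\nu),\qquad
f=\kappa-2\nu,\qquad E=2|p|^2-V(w).
$$
Then $z=(s,\nu,\kappa,w,p)$ satisfies
\begin{equation}\label{eq:sys}
\begin{gathered}
\dot s=-s\nu,\qquad \dot\nu=(\kappa-\nu)\nu-2s^2|p|^2,\qquad
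\dot\kappa=1+2s^2|p|^2-\kappa^2,\\
\dot w=p,\qquad \dot p_j=-fp_j+q_j(w)w_j,
\end{gathered}
\end{equation}
together with the constraint
\begin{equation}\label{eq:constraint}
s^2E=2(\kappa-1)\nu-(1-\nu)^2 .
\end{equation}
The equation for $\kappa$ is obtained by differentiating the constraint and using
\begin{equation}\label{eq:energy}
\dot E=-4f|p|^2 .
\end{equation}
Along any solution of \eqref{eq:sys}, the difference $\Delta$ of the two sides of
\eqref{eq:constraint} satisfies $\dot\Delta=-2\nu\Delta$, so the constraint is
preserved. Conversely, a solution of \eqref{eq:sys} and \eqref{eq:constraint} with
$s>0$ and $\nu>0$ gives a solution of \eqref{eq:eym}, where $S$ is determined up to a
constant factor.

From \eqref{eq:sys} alone we get
\begin{equation}\label{eq:invariant}
\dot\kappa\geq1-\kappa^2,\qquad
\dot\kappa+\dot\nu\leq1-\tfrac14(\kappa+\nu)^2,\qquad \dot\nu\leq\kappa\nu .
\end{equation}
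Hence each of the conditions $\kappa\geq1$, $\kappa+\nu\leq2$ and $\nu\leq0$ is
preserved as $\tau$ increases.

\begin{definition}
A \emph{complete orbit} is a solution of \eqref{eq:sys} and \eqref{eq:constraint},
defined for all $\tau\in\RR$, such that $s$ and $w$ are bounded, $s\to0$ as
$\tau\to+\infty$, and
$$
s>0,\qquad \nu>0,\qquad \kappa\geq1,\qquad \kappa+\nu\leq2 .
$$
\end{definition}

\begin{proposition}\label{prop:corr}
This change of variables is a one-to-one correspondence between extremal black
holes of type $(\Lambda,\Pi)$ and complete orbits, up to translation in $\tau$, in
which no $w_j$ vanishes identically.
\end{proposition}

\subsection{Preliminaries on the gauge field equation}\label{sub:gauge}

In this subsection $f$ is any continuous function on an interval $I$, and $w$ is a
bounded solution of $\ddot w_j+f\dot w_j=q_j(w)w_j$. We keep the notation $p=\dot w$.
The identity \eqref{eq:energy} still holds.

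\begin{lemma}\label{lem:p}
Suppose that $f\geq-1$, and that either $I$ is unbounded below or $p=0$ at its left
endpoint. Then $|p|$ is bounded by a constant which depends only on the type and on
a bound for $w$.
\end{lemma}

\begin{proof}
Let $\beta$ be a bound for $|q_jw_j|$. The function $e^{-\tau}(|p_j|+\beta)$ is
non-increasing. So if $|p_j(\tau)|$ is large enough, then $|p_j|>2\sup|w_j|$ on
$[\tau-1,\tau]\cap I$. This set cannot contain a left endpoint of $I$, so it has
length one. Then $w_j$ varies on it by more than $2\sup|w_j|$, which is impossible.
\end{proof}

We denote by $p_0$ the resulting bound for solutions with values in $\Omega$.

\begin{lemma}\label{lem:conv}
Suppose that $I$ is a half-line on which $p$ and $f$ are bounded and $|f|\geq\frac12$.
Then, at the infinite end of $I$, $p$ tends to $0$ and $w$ tends to a critical point
of $V$.
\end{lemma}

\begin{proof}
By \eqref{eq:energy}, $p$ is square integrable. Since $\dot p$ is bounded, $p\to0$.
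Integrating the equation over intervals of length one gives $\nabla V(w)\to0$. As $V$
has finitely many critical points, $w$ converges to one of them.
\end{proof}

\begin{lemma}\label{lem:Phi}
Let $\sigma=\pm1$ and $\Phi_j=p_j^2+\sigma w_jp_j-q_jw_j^2$. There is a constant $C$,
depending only on the type and on a bound for $w$, such that
$$
w_j^2+p_j^2\leq C\Phi_j,\qquad
\sigma\dot\Phi_j\leq\big(-\tfrac12+C|p|^2+C|f-\sigma|\big)\Phi_j
$$
wherever $a_{jj}w_j^2\leq\frac12$.
\end{lemma}

\begin{proof}
At such points $q_j\leq-\frac12$ by \eqref{eq:qupper}, which gives the first
inequality. The second follows from
$$
\sigma\dot\Phi_j=-\Phi_j-\sigma(f-\sigma)(2p_j^2+\sigma w_jp_j)-\sigma\dot q_jw_j^2
$$
and Young's inequality, because $|\dot q_j|$ is bounded by a multiple of $|p|$.
\end{proof}

\subsubsection{Pr\"ufer angles}\label{subsub:prufer}
Given a non-zero solution of a linear equation $\ddot v+f\dot v=qv$, write
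$(v,-\dot v)=\rho(\cos\theta,\sin\theta)$ with $\rho>0$ and $\theta$ continuous. Then
\begin{equation}\label{eq:prufer}
\dot\theta=\sin^2\theta-q\cos^2\theta-f\sin\theta\cos\theta .
\end{equation}
The zeros of $v$ are the points where $\theta\in\frac\pi2+\pi\mathbb Z$, and
$\dot\theta=1$ there. If $q\leq-\frac78$ and $|f|\leq\frac54$, then
$\dot\theta\geq\frac14$. So on an interval where these two inequalities hold, $v$ has
a zero in every closed subinterval of length $4\pi$.

\subsection{Expansions at the horizon and at infinity}\label{sub:series}

\begin{lemma}\label{lem:lie}
There is a decomposition $\CC^\ell=\bigoplus_{k\geq1}W_k$ and an expansion
$$
\tfrac14\nabla V(c+u)=Lu+B_2(u,u)+B_3(u,u,u),
$$
with $B_2$ and $B_3$ multilinear, such that $L$ acts on $W_k$ as $k(k+1)$ and
\begin{gather*}
B_2(W_{\leq k_1},W_{\leq k_2})\subset W_{\leq k_1+k_2-1},\\
B_3(W_{\leq k_1},W_{\leq k_2},W_{\leq k_3})\subset W_{\leq k_1+k_2+k_3-2}.
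\end{gather*}
Here $W_{\leq n}=\bigoplus_{k\leq n}W_k$.
\end{lemma}

\begin{proof}
The elements $e^\pm=X_c^\pm$ and $h=[e^+,e^-]$ span a principal $\mathfrak{sl}_2$ in
$\gs$. Let $\gs_k$ be the isotypical component of $\gs$ with highest weight $2k$. The
weights of $\gs$ are even, and the space of weight $2$ is spanned by the $e_j^+$. So
$\CC^\ell$ is the direct sum of the spaces $W_k=\{u:\ X_u^+\in\gs_k\}$, for integers
$k\geq1$. We have
$$
[e^+,X_u^-]=\sum_jc_ju_jh_j=[X_u^+,e^-],
$$
and $\ad e^+$ is injective in weight $-2$. Hence $X_u^-\in\gs_k$ for $u\in W_k$.

By the Clebsch--Gordan formula, the highest weights in $\gs_{k_1}\otimes\gs_{k_2}$ are
at most $2(k_1+k_2)$, and the top component is generated by tensor products of
highest weight vectors. Such vectors lie in the centraliser of $e^+$ in $\gs$, which
is abelian by a theorem of Kostant \cite{Ko}. Therefore
\begin{equation}\label{eq:bracket}
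[\gs_{k_1},\gs_{k_2}]\subset\bigoplus_{k\leq k_1+k_2-1}\gs_k .
\end{equation}

Now substitute $w=c+u$ in
$$
\sum_jq_j(w)w_je_j^+=\tfrac12\big[[X_w^+,X_w^-],X_w^+\big]-X_w^+ .
$$
The linear term is $[e^+,[e^-,X_u^+]]$, which equals $k(k+1)X_u^+$ for $u\in W_k$. The
quadratic and cubic terms are iterated brackets with two and three entries $X_u^\pm$
respectively, any remaining entry being $e^\pm$. Since $\ad e^\pm$ preserves each
$\gs_k$, the inclusions follow from \eqref{eq:bracket}.
\end{proof}

\begin{proposition}\label{prop:series}
Let $Q>0$, and let $z$ be a solution of \eqref{eq:sys} and \eqref{eq:constraint}.
Suppose that either $z\to(1/Q,0,1,c,0)$ as $\tau\to-\infty$, and put $\sigma=1$, or
$z\to(0,1,1,c,0)$ as $\tau\to+\infty$, and put $\sigma=-1$. Then near this end $z$ is
a convergent power series in $x=e^{\sigma\tau}$.
\end{proposition}

\begin{proof}
Using the constraint, replace the equation for $\nu$ by
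$\dot\nu=1-s^2V-\kappa\nu$. Let $\xi=\sigma\tau$, $D=d/d\xi$ and $u=w-c$. The equation
for $u$ is
\begin{equation}\label{eq:u}
D^2u+\sigma f\,Du=Lu+B_2(u,u)+B_3(u,u,u),\qquad \sigma f\to1 .
\end{equation}
The linearisation of the system at the limit point $z_0$ splits into two blocks. The
block for $(u,Du)$ has eigenvalues $k$ and $-k-1$, for those $k$ with $W_k\neq0$. The
block for the variations of $(s,\nu,\kappa)$ is
$$
\begin{pmatrix}0&-1/Q&0\\-2Q&-1&0\\0&0&-2\end{pmatrix}\ \text{ if }\sigma=1,
\qquad
\begin{pmatrix}1&0&0\\0&1&1\\0&0&2\end{pmatrix}\ \text{ if }\sigma=-1,
$$
with eigenvalues $1,-2,-2$ and $1,1,2$ respectively.

Thus $z_0$ is hyperbolic, its unstable eigenvalues $k_i$ are positive integers, and
$z$ lies on its unstable manifold. This manifold is analytic. By the
Poincar\'e--Dulac theorem, it has analytic coordinates in which the vector field is
polynomial and contains only resonant terms (see \cite[\S\S5 and 7]{IY} for both
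facts). Such a system is triangular, and the $i$-th coordinate of any solution is
$e^{k_i\xi}$ times a polynomial in $\xi$. It follows that
$$
z=z_0+\sum_{n\geq1}z_n(\xi)\,e^{n\xi},
$$
where the $z_n$ are polynomials. The series converges for $\xi\ll0$, and it satisfies
the equations term by term.

We prove by induction that $z_n$ is constant and that its component $u_n$ lies in
$W_{\leq n}$. Assume this for all smaller indices. The terms of order $n$ in
\eqref{eq:u} give
$$
\big(D^2+(2n+1)D+n(n+1)-L\big)u_n=R_n ,
$$
where $R_n$ is a linear combination, with constant coefficients, of the $u_i$ with
$i<n$, of the $B_2(u_{i_1},u_{i_2})$ with $i_1+i_2=n$, and of the
$B_3(u_{i_1},u_{i_2},u_{i_3})$ with $i_1+i_2+i_3=n$. By Lemma \ref{lem:lie}, $R_n$ is a
constant element of $W_{\leq n-1}$. For $k\neq n$, the operator on the left is
invertible on $W_k$-valued polynomials. So the $W_k$-component of $u_n$ is constant,
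and it is zero if $k>n$. The $W_n$-component is a polynomial annihilated by
$D(D+2n+1)$, so it is constant as well.

The coefficients $(s_n,\nu_n,\kappa_n)$ also satisfy a linear system with a constant
source. They are therefore constant unless $n$ is an eigenvalue of the matrix above.
For $n=1$ the source is zero and the matrix is diagonalisable, so they are again
constant. There remains the case $\sigma=-1$, $n=2$. Here
$$
D\kappa=2(\kappa-1)+(\kappa-1)^2-2s^2|p|^2
$$
gives $\kappa_1=0$ and then $D\kappa_2=0$. The equations for $s_2$ and $\nu_2$ now have
constant sources and are not resonant, so these coefficients are constant too. This
completes the induction.
\end{proof}

\subsection{Proofs of Proposition \ref{prop:corr} and Theorem \ref{thm:structure}}
\label{sub:proof-corr}

Consider first an extremal black hole. Evaluating \eqref{eq:eym} at $r_h$ gives
$V=r_h^2$ and $\nabla V=0$ there. Differentiating the first equation then gives
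$\mu''(r_h)=2/r_h^2$. So $\tau$ ranges over $\RR$, and as $\tau\to-\infty$,
$$
\nu\to0,\qquad \kappa=\nu+2\nu|w'|^2+\frac{r\mu'}{2\nu}\to1 .
$$
By \eqref{eq:invariant}, $\kappa+\nu\leq2$ everywhere. If $\kappa<1$ at some time, then
$\kappa<1$ at all earlier times. In that case $\dot\kappa>0$ near $-\infty$, which
contradicts $\kappa\to1$. Hence we have a complete orbit.

Conversely, consider a complete orbit in which no $w_j$ vanishes identically. We have
$-1\leq f\leq2$, so $p$ is bounded by Lemma \ref{lem:p}.

As $\tau\to-\infty$, $s$ increases to a finite limit. Thus $\nu$ is integrable there,
and it tends to $0$ because $\dot\nu$ is bounded. By Lemma \ref{lem:conv}, $p\to0$ and
$w$ tends to a critical point $w_-$. Moreover $\kappa\to1$. Indeed, suppose that
$2s^2|p|^2<\gamma$ on $(-\infty,\tau]$ and $\kappa(\tau)^2>1+2\gamma$, for some
$\gamma>0$. Then $\dot\kappa<-\gamma$ on this half-line, contrary to $\kappa\leq2$. So
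$f\to1$, and \eqref{eq:constraint} gives $r^2\to V(w_-)$.

As $\tau\to+\infty$ we have $s|p|\to0$, so the equation for $\kappa$ gives
$\kappa\to1$. By \eqref{eq:constraint}, $\nu\to1$. Thus $f\to-1$, and by Lemma
\ref{lem:conv}, $p\to0$ and $w$ tends to a critical point $w_+$.

Suppose that the $j$-th component of $w_-$ or of $w_+$ is zero, and let $\sigma$ be the
limit of $f$ at that end. By Lemma \ref{lem:Phi}, near that end $\Phi_j$ is
non-negative and does not increase as one moves away from the end. Since it tends to
$0$ at the end, it vanishes nearby. Then $w_j\equiv0$, which has been excluded. So
$w_\pm$ are vacua, and $r$ tends to $Q$ as $\tau\to-\infty$. In particular $Q>0$.

The equations are invariant under each sign change $w_j\mapsto-w_j$, so Proposition
\ref{prop:series} applies at both ends. At $-\infty$, the order of vanishing of $\nu$ as
a function of $x$ is $\lim\dot\nu/\nu$. It is positive, and it is at most $1$ by
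\eqref{eq:invariant}. Hence $\nu=\nu_1x+O(x^2)$ with $\nu_1>0$, and
$r=Q+Q\nu_1x+O(x^2)$. So $x$, $w$ and $\mu=\nu^2$ are analytic functions of $r$ near
$Q$, and $\mu=(r-Q)^2/Q^2+O((r-Q)^3)$. At $+\infty$ we have $\dot s/s\to-1$, so $s$ has
a simple zero at $x=0$. Therefore $w$ and $\mu$ are analytic in $1/r$. The function
$$
S(r)=\exp\Big(-\int_r^\infty\frac{2|w'(\rho)|^2}{\rho}\,d\rho\Big)
$$
is positive and has the same analyticity properties. We have obtained an extremal
black hole. This proves Proposition \ref{prop:corr}, and parts (a) and (c) of Theorem
\ref{thm:structure}.

The zeros of $w_j$ are simple and lie in a compact interval, so they are finite in
number. Suppose that $\lambda=\sup_{j,\tau}|w_j(\tau)|/c_j>1$. This supremum is
attained, and at a point where it is attained we have $p_j=0$ and, by
\eqref{eq:qlower}, $w_j\ddot w_j>0$. This is impossible at a maximum of $|w_j|$, which
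proves (b). Finally, (d) follows from
\begin{equation}\label{eq:mass}
m(Q)=\frac Q2,\qquad m'=\frac{2|p|^2+V}{2r^2}\geq\frac{Q^2}{2r^2}.
\end{equation}
\qed

\section{Complete orbits with prescribed zeros}\label{sec:existence}

In this section we prove Theorem \ref{thm:existence}. We fix a type with $Q>0$ and
the integers $n_1,\dots,n_\ell$, and we may assume that $\ell\geq1$. In
\S\ref{sub:neumann} we solve a boundary value problem on a bounded interval, for the
modified system of \S\ref{sub:modified}. The results of \S\ref{sub:control} allow us,
in \S\ref{sub:proof-existence}, to send the two endpoints to infinity in turn.

\subsection{A modified system}\label{sub:modified}

Let $\nu_+=\max(\nu,0)$ and $\tilde q_j(w)=\sum_ia_{ij}\min(w_i^2,4c_i^2)-1$. In this
section $f$ stands for $\kappa-2\nu_+$. Consider the locally Lipschitz system
\begin{equation}\label{eq:mod}
\begin{gathered}
\dot s=-s\nu_+,\qquad \dot\nu=(\kappa-\nu_+)\nu_+-2s^2|p|^2,\qquad
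\dot\kappa=1+2s^2|p|^2-\kappa^2,\\
\dot w=p,\qquad \dot p_j=-fp_j+\tilde q_j(w)w_j .
\end{gathered}
\end{equation}
It agrees with \eqref{eq:sys} where $\nu\geq0$ and $w\in\Omega$. We call an initial
value \emph{admissible} if it satisfies \eqref{eq:constraint} and
$$
0<s<1/Q,\qquad\kappa\geq1,\qquad\kappa+\nu\leq2 .
$$
Consider a solution with an admissible initial value. As in \eqref{eq:invariant},
$\kappa\geq1$ at all later times, and once $\nu\leq0$ it remains so. As long as $\nu>0$
we have $\kappa+\nu\leq2$. In particular $\nu\leq1$ and $f\geq-1$ throughout. Since
$\tilde q_j$ is bounded, $w$ and $p$ grow at most exponentially. Also $s$ is
non-increasing, $\dot\kappa\leq2s^2|p|^2$ and $\dot\nu\geq-2s^2|p|^2$. So the solution
exists for all later times.

\subsection{A Neumann problem}\label{sub:neumann}

Fix $r_0>Q$. For $b$ in the box $\prod_j[0,2c_j]$, let $z_b$ be the solution of
\eqref{eq:mod} with the admissible initial value
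\begin{equation}\label{eq:initial}
z_b(0)=\Big(\frac1{r_0},\ 1-\frac{\sqrt{V(b)}}{r_0},\ 1,\ b,\ 0\Big).
\end{equation}
Along $z_b$, let $v_j$ be the solution of
\begin{equation}\label{eq:linear}
\ddot v+f\dot v=\tilde q_j(w)v
\end{equation}
with $v_j(0)=1$ and $\dot v_j(0)=0$. Then $w_j=b_jv_j$.

\begin{lemma}\label{lem:neumann}
For every $T>0$ there is a point $b$ such that $z_b$ satisfies $p(T)=0$, and
$w\in\Omega$ and $|p|\leq p_0$ on $[0,T]$. Moreover, each $v_j$ has at most $n_j$ zeros
in $[0,T]$, and exactly $n_j$ if $b_j>0$.
\end{lemma}

\begin{proof}
Let $\theta_j$ be the Pr\"ufer angle of $v_j$ with $\theta_j(0)=0$. Its value
$\theta_j(T)$ depends continuously on $b$. Suppose that $b_j=2c_j$. Since
$\tilde q_j\geq3$ wherever $w_j\geq2c_j$, we get $p_j>0$ for all $\tau>0$. Hence
$\theta_j(T)<0$ on this face of the box.

Define a continuous map of the box to itself by replacing each $b_j$ with the point
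of $[0,2c_j]$ nearest to $b_j+\theta_j(T)-n_j\pi$. By Brouwer's theorem it has a fixed
point $b$. We cannot have $b_j=2c_j$, since this would require $\theta_j(T)\geq n_j\pi$.
So for each $j$, either $b_j>0$ and $\theta_j(T)=n_j\pi$, or $b_j=0$ and
$\theta_j(T)\leq n_j\pi$. In both cases $p_j(T)=0$, and the statement about zeros follows
from \S\ref{subsub:prufer}.

Let $\lambda$ be the maximum of the functions $|w_j|/c_j$ on $[0,T]$, and suppose that
$\lambda>1$. Where it is attained we have $p_j=0$, even at an endpoint, and
$\tilde q_j\geq\min(\lambda,2)^2-1>0$ by \eqref{eq:qlower}. Then $w_j\ddot w_j>0$, a
contradiction. So $w\in\Omega$, and Lemma \ref{lem:p} gives the bound on $p$.
\end{proof}

\subsection{Asymptotic behaviour and control of the zeros}\label{sub:control}

\begin{lemma}\label{lem:forward}
Let $z$ be a solution of \eqref{eq:mod} on $[0,\infty)$ with admissible initial value,
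$w\in\Omega$ and $|p|\leq p_0$. Suppose that, for each $j$, equation \eqref{eq:linear}
has a solution with finitely many zeros. Then $\nu>0$ throughout, and $z$ tends to
$(0,1,1,w_+,0)$ for some vacuum $w_+$.
\end{lemma}

\begin{proof}
The function $\kappa$ is bounded, because $s|p|$ is. Suppose that $s$ does not tend to
$0$. We claim that $\nu_+\to0$ and $\limsup E\leq-r(0)^2$.

If $\nu\leq0$ at some time, let $\tau_*$ be the first such time. The constraint holds at
$\tau_*$, and it gives $E(\tau_*)\leq-r(\tau_*)^2$. Afterwards $\nu_+=0$ and $f\geq1$, so
$E$ does not increase. If instead $\nu>0$ throughout, then $\nu$ is integrable and has
bounded derivative. So $\nu\to0$, and the constraint gives $E\to-\lim r^2$. Since $r$ is
non-decreasing, the claim holds in both cases.

By Lemma \ref{lem:conv}, $p\to0$ and $w$ tends to a critical point with
$V\geq r(0)^2>Q^2$. This point is not a vacuum, so some component $w_j$ tends to $0$. By
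\eqref{eq:qupper}, $\lim q_j\leq-1$. Also $\kappa\to1$, so $f\to1$. By
\S\ref{subsub:prufer}, every solution of \eqref{eq:linear} has infinitely many zeros,
which contradicts the hypothesis.

Therefore $s\to0$. This forces $\nu>0$ throughout, so the constraint holds at all times.
As in \S\ref{sub:proof-corr}, $\kappa\to1$, $\nu\to1$, $f\to-1$, $p\to0$, and $w$ tends
to a critical point $w_+$. If $w_+$ had a zero component, \S\ref{subsub:prufer} would
give the same contradiction.
\end{proof}

Put $\delta=\frac13\min_jc_j$. If $\dist(w,\cV)<2\delta$, then $|w_j|>\delta$ for all $j$.
Choose $\eta>0$ such that $V(w)\geq Q^2+3\eta$ whenever $\dist(w,\cV)\geq\delta$, and let
$\varepsilon=\min(\eta,\delta\sqrt\eta)$.

\begin{lemma}\label{lem:crossing}
Suppose that $E\geq-Q^2-\varepsilon$ on an interval $I$, that
$\int_I|p|^2<\varepsilon$, and that $\dist(w,\cV)<\delta$ at some point of $I$. Then
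$\dist(w,\cV)<2\delta$ on $I$.
\end{lemma}

\begin{proof}
Otherwise $w$ traces a path of length at least $\delta$ on which
$\dist(w,\cV)\geq\delta$. On this path $2|p|^2=E+V\geq2\eta$. Hence
$\int_I|p|^2\geq\delta\sqrt\eta\geq\varepsilon$.
\end{proof}

Let $\cU$ be the open set defined by
$$
\nu>\tfrac34,\qquad 2s^2p_0^2<\tfrac3{16},\qquad E>-Q^2-\varepsilon,\qquad
\dist(w,\cV)<\delta .
$$
It contains all the limit points which appear in Lemma \ref{lem:forward}.

\begin{lemma}\label{lem:noloss}
Let $z$ be a solution of \eqref{eq:mod} with admissible initial value, such that
$w\in\Omega$ and $|p|\leq p_0$ up to a time $T\leq\infty$, and $p(\tau)\to0$ as
$\tau\to T$. If $z(\tau_1)\in\cU$ for some $\tau_1<T$, then $|w_j|\geq\delta$ from
$\tau_1$ to $T$, for all $j$.
\end{lemma}

\begin{proof}
At a later time with $\nu=\frac34$ we would have $\dot\nu\geq\frac3{16}-2s^2p_0^2>0$. So
$\nu>\frac34$ on $[\tau_1,T)$, and $f\leq2-3\nu\leq-\frac14$ there. By \eqref{eq:energy},
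$\dot E\geq|p|^2$. Since $p\to0$ and $V\geq Q^2$, the limit of $E$ at $T$ is at most
$-Q^2$. Thus $\int_{\tau_1}^T|p|^2<\varepsilon$, and Lemma \ref{lem:crossing} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:existence}}\label{sub:proof-existence}

\subsubsection{The right endpoint}\label{subsub:right}
Fix $r_0>Q$. Take $T_k\to\infty$, and let $b^k$ be the points given by Lemma
\ref{lem:neumann}. We may assume that $b^k\to b$. Then the solutions $z_{b^k}$ and the
functions $v_j^k$ converge to $z_b$ and $v_j$, in $C^1$ on compact intervals. Simple
zeros persist under such convergence, so $v_j$ has at most $n_j$ zeros. By Lemma
\ref{lem:forward}, $z_b$ is a solution of \eqref{eq:sys} and \eqref{eq:constraint} with
$\nu>0$, and it tends to a point $(0,1,1,w_+,0)$ with $w_+\in\cV$.

In particular $b_j>0$ for all $j$. So for large $k$ we have $b_j^k>0$, and $w_j^k$ has
exactly $n_j$ zeros in $[0,T_k]$. Choose $\tau_1$ with $z_b(\tau_1)\in\cU$. For large
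$k$, also $z_{b^k}(\tau_1)\in\cU$, and by Lemma \ref{lem:noloss} all these zeros lie in
$[0,\tau_1]$. They cannot merge in the limit, since $w_j$ has no double zero. Hence the
component $w_j$ of $z_b$ has exactly $n_j$ zeros.

\subsubsection{Estimates near the left endpoint}
Fix $r_1$ with $Q<r_1\leq\frac43Q$ and $r_1^2<Q^2+\varepsilon$. Let $Q<r_0<r_1$, and
consider the solution just obtained. The first equation in \eqref{eq:eym} gives
$(r\mu)'\leq1-Q^2/r^2$, and $0<\nu(0)\leq1-Q/r_0$ by \eqref{eq:initial}. Integrating, we
get
\begin{equation}\label{eq:nu}
\nu\leq1-Q/r .
\end{equation}
Let $I$ be the interval on which $r$ increases from $r_0$ to $r_1$. By \eqref{eq:nu},
$\dot r\leq r-Q$. So the length of $I$ is at least $\log\frac{r_1-Q}{r_0-Q}$.

On $I$ we have $\nu\leq\frac14$, hence $f\geq\frac12$ and $\dot E\leq-2|p|^2$. The
constraint gives $E\geq-r^2>-Q^2-\varepsilon$ on $I$, while $E(0)=-V(b)\leq-Q^2$. Thus
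$\int_I|p|^2<\varepsilon$. It also follows that $V(b)<Q^2+\varepsilon$, so
$\dist(b,\cV)<\delta$. By Lemma \ref{lem:crossing}, $w_j>\delta$ on $I$ for all $j$.

\subsubsection{The left endpoint}
Let $r_0$ tend to $Q$ along a sequence, and translate the corresponding solutions
$z^k$ so that $r=r_1$ at $\tau=0$. Their initial times tend to $-\infty$. They take
values in the compact set
$$
0\leq s\leq1/Q,\quad \nu\geq0,\quad \kappa\geq1,\quad \kappa+\nu\leq2,\quad
w\in\Omega,\quad |p|\leq p_0 .
$$
So a subsequence converges on compact intervals to a solution $z$ of \eqref{eq:sys} and
\eqref{eq:constraint}, defined on $\RR$ and with values in this set. For $\tau\leq0$ we
have $w_j\geq\delta$. Thus $w_j$ is a non-zero solution of \eqref{eq:linear}, and it has
at most $n_j$ zeros.

The value $z(0)$ is admissible because $r_1>Q$, so Lemma \ref{lem:forward} applies. It
gives $s\to0$ and $\nu>0$ on $[0,\infty)$. Since the condition $\nu\leq0$ is preserved,
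$\nu>0$ on $\RR$. Hence $z$ is a complete orbit. It enters $\cU$ at some time
$\tau_1>0$. By Lemma \ref{lem:noloss}, with $T=\infty$, the $n_j$ zeros of $w_j^k$ lie in
$[0,\tau_1]$ for large $k$. As in \S\ref{subsub:right}, $w_j$ has exactly $n_j$ zeros.
The theorem now follows from Proposition \ref{prop:corr}. \qed

\section{Limits for large numbers of zeros}\label{sec:limits}

It was observed numerically in \cite{KKS} that, when some of the numbers of zeros
grow, the solutions approach solutions of higher charge in which the corresponding
functions vanish. In this section we prove this for extremal black holes of any type.

\begin{theorem}\label{thm:limit}
Consider a sequence of extremal black holes of type $(\Lambda,\Pi)$ such that, for each
$j$, the number of zeros of $w_j$ either is bounded or tends to infinity. Let $\Pi'$ be
the set of the $\alpha_j$ for which it is bounded, and let $Q'$ be the charge of
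$(\Lambda,\Pi')$. Then a subsequence converges, locally uniformly on $(Q',\infty)$, to an
extremal black hole of type $(\Lambda,\Pi')$, and its masses converge to the mass of the
limit.

In particular, if all the numbers of zeros tend to infinity, the masses tend to
$\frac12|\Lambda|$.
\end{theorem}

\begin{proof}
Let $z^k$ be the corresponding complete orbits. They satisfy $w\in\Omega$, $|p|\leq p_0$
and $r>Q$. We write $C$ for constants independent of $k$. By \eqref{eq:mass}, $M\leq C$
and $0\leq M-m(r)\leq C/r$. So there is a radius $R>Q$, independent of $k$, such that
$\nu\geq\frac34$ for $r\geq R$. Translate $z^k$ so that $r=R$ at $\tau=0$.

A subsequence converges on compact intervals to a solution $z$. It has
$\nu\geq\frac34$ for $\tau\geq0$, hence $\nu>0$ on $\RR$, and it is a complete orbit. Let
$\Pi''$ be the set of the $\alpha_j$ for which $w_j\not\equiv0$ on $z$. By Proposition
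\ref{prop:corr}, $z$ is an extremal black hole of type $(\Lambda,\Pi'')$. The functions
$\mu$ and $w$ converge locally uniformly in $r$ outside its horizon. The same holds for
$S$, since $|w'|\leq C/r$ for $r\geq R$. The masses converge by the bound on $M-m(r)$. It
remains to prove that $\Pi''=\Pi'$.

Suppose that $w_j\equiv0$ on $z$. Then $q_j\leq-1$ on $z$, and $f\to-1$ as
$\tau\to+\infty$. So along $z^k$ the inequalities of \S\ref{subsub:prufer} hold on
intervals whose lengths tend to infinity. Therefore the number of zeros of $w_j^k$ tends
to infinity.

For the converse we first show that, along $z^k$,
\begin{equation}\label{eq:integrals}
\int_\RR|p|^2\leq C,\qquad\int_{-\infty}^0|f-1|\leq C,\qquad\int_0^\infty|f+1|\leq C .
\end{equation}
We have $\int_{-\infty}^0\nu=\log(R/Q)$, and $4|p|^2\leq-\dot E+8\nu p_0^2$ by
\eqref{eq:energy}. For $\tau\geq0$ we have $f\leq-\frac14$, so $|p|^2\leq\dot E$. Since
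$E$ is uniformly bounded, this gives the first estimate. Next,
$$
0\leq\kappa-1\leq\kappa^2-1=2s^2|p|^2-\dot\kappa ,
$$
so $\int_\RR(\kappa-1)\leq C$. Finally, $0\leq1-\nu\leq2ms\leq Ce^{-3\tau/4}$ for
$\tau\geq0$. The other two estimates follow.

Suppose now that the number of zeros of $w_j^k$ tends to infinity. By
\eqref{eq:prufer}, the distance between consecutive zeros is bounded below. Since
$\dot p$ is uniformly bounded, the first estimate in \eqref{eq:integrals} shows that
there are zeros $\tau_k$ of $w_j^k$ with $p^k(\tau_k)\to0$. Let $\sigma=1$ if
$\tau_k\leq0$, and $\sigma=-1$ otherwise. Then $\Phi_j(\tau_k)\to0$. By Lemma
\ref{lem:Phi} and \eqref{eq:integrals}, as we move from $\tau_k$ towards $0$ we have
$\Phi_j\leq C\Phi_j(\tau_k)$, as long as $a_{jj}w_j^2\leq\frac12$. For large $k$ this bound
keeps $a_{jj}w_j^2$ below $\frac14$, so it holds all the way to $\tau=0$. Thus
$w_j(0)=p_j(0)=0$ on $z$, and $w_j\equiv0$.

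If $\Pi'$ is empty, the only possible limit is the extremal \RN\ solution of charge and
mass $\frac12|\Lambda|$. This proves the last statement.
\end{proof}

\section{Examples}

We now compute the data of Section \ref{sec:setup} for the special unitary groups, with
the normalisation $(X,Y)=2\operatorname{tr}(XY)$ of \cite{KKS}. We then explain how to
add an electric charge.

\subsection{The group $\SU(3)$}
Let $\Lambda=\operatorname{diag}(2,0,-2)$, and let $\Pi$ consist of the first simple
root. Then $Z=\operatorname{diag}(1,1,-2)$ and
$$
V(w)=3+(w^2-1)^2 .
$$
This is the magnetic model of Gal'tsov and Volkov \cite{GV}. For each $n\geq1$ we obtain
an extremal black hole with an analytic horizon of radius $\sqrt3$, in which $w$ goes
from $1$ to $(-1)^n$ and has $n$ zeros. Its mass is greater than $\sqrt3$, and it tends
to $2$ as $n\to\infty$.

\subsection{The group $\SU(N)$}
Let $\Lambda=\operatorname{diag}(N-1,N-3,\dots,1-N)$. The types $(\Lambda,\Pi)$ are given
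by the subsets $\Pi$ of the set of simple roots, or equivalently by the ordered
decompositions $N=N_1+\dots+N_d$. We have $\gs=\bigoplus_i\mathfrak{sl}_{N_i}$. In the
$i$-th block $c_j^2=j(N_i-j)$ for $0<j<N_i$, and
$$
Q^2=\frac16\Big(N^3-\sum_{i=1}^dN_i^3\Big).
$$
By Theorems \ref{thm:existence} and \ref{thm:structure}, the horizon radii of the
extremal black holes of this model are exactly the numbers $Q$ with $d\geq2$. For each
such decomposition, the numbers of zeros of the $N-d$ non-zero functions are arbitrary.
For $N=5$ the values of $Q^2$ are $10$, $15$, $16$, $18$, $19$ and $20$, in agreement
with \cite[Table 1]{KKS}. For $N=2$ the set $\Pi$ must be empty, and we recover the
uniqueness of the extremal \RN\ solution \cite{SW}.

\subsection{Electric charge}
As in \cite{GV}, one can add to $F$ a Coulomb field $Y\,Sr^{-2}\,dt\wedge dr$, where
$Y\in\mathfrak t$ commutes with $\gs$. It equals $Y\,Sr^{-2}\,dv\wedge dr$, so it is
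analytic wherever $S$ is. Its only effect on \eqref{eq:eym} is to add
$\langle Y,Y\rangle$ to $V$. Our proofs use the constant term of \eqref{eq:V} only through
its value. So Theorems \ref{thm:existence} and \ref{thm:structure} hold with $Q^2$
replaced by $\frac14|Z|^2+\langle Y,Y\rangle$. Taking $Z=0$, we see that every group as
in Corollary \ref{cor:hair}, for instance $\SU(2)\times\mathrm U(1)$, admits infinitely
many non-abelian extremal black holes of every positive horizon radius.

\end{document}
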